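\documentclass{article}
\usepackage{amsmath,amssymb}

\def\cF{{\cal F}}
\def\cO{{\cal O}}
\def\kf{K_{\cal F}}
\def\bc{\mathbb C}
\def\bp{\mathbb P}
\def\br{\mathbb R}
\def\bz{\mathbb Z}
\def\pa{\partial}
\def\RES{\mathrm{RES}}
\def\seg{\mathrm{s}}
\def\bfp{\mathbf{p}}
\def\Re{\mathop{\rm Re}}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\smallskip\noindent{\bf proof}\ }
\newcommand{\done}{\hfill$\Box$\medskip}

\title{Two zero eigenvalues and a residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McQuillan's residue lemma says that, on a 3-fold foliated by curves with canonical singularities, an invariant measure with no Segre class along the singular locus has no residue there. We prove this in every dimension, provided that zero is an eigenvalue of the linear part with multiplicity at most two. The bound is optimal. With three zero eigenvalues the statement is false, already for an Ahlfors current on a compact 4-fold with canonical singularities.
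\end{abstract}

\section*{Introduction}

\subsection*{Prooemium}

Let $U$ be a complex manifold of dimension $n$, foliated by curves by a section $v$ of $T_U\otimes\kf$. Contraction with $v$ is a surjection $\Omega_U\to\kf I$, where $I$ is the ideal of the singular scheme $Y$. We suppose $Y$ compact, and allow it to have divisorial components. An {\it invariant measure} is a closed positive current $T$ of bidimension $(1,1)$, tangent to $v$, with no mass on $Y$. It has two invariants along $Y$. One is the residue,
$$\RES(T)\in \mathrm{Ext}^n(\cO_Y,K_U\otimes\kf^{-1})=\mathrm{H}^0(Y,\kf|_Y)^\vee,$$
which measures the failure of Bott's vanishing theorem on $T$. The other is the Segre class, a positive measure whose total mass $\seg(T)$ is a generalised Lelong number. Both are recalled in \S I.1.

The main lemma of \cite{M}, a step in McQuillan's work on the Green--Griffiths conjecture, is that $\seg(T)=0$ implies $\RES(T)=0$ when $n=3$ and the singularities are canonical. One would like the same for canonical singularities in any dimension. For $\bfp\in Y$, let $m(\bfp)$ be the algebraic multiplicity of $0$ as an eigenvalue of the linear part of $v$. By \cite[I.ii.4]{MP}, $\bfp$ is log canonical exactly when $m(\bfp)<n$. The right hypothesis turns out to be a bound on $m$ which is independent of $n$.

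\st{Theorem} {\it (1) Suppose $m(\bfp)\leq2$ for all $\bfp\in Y$, with $n$ arbitrary. Then for every invariant measure $T$,
$$\seg(T)=0\ \Longrightarrow\ \RES(T)=0.$$
(2) Let $3\leq m\leq n$. There is a holomorphic vector field on a compact $n$-fold, with $m(\bfp)=m$ at every zero, having an invariant Ahlfors current $T$ such that $\seg(T)=0$ and $\RES(T)\neq0$. There is also a polynomial vector field on $\bc^n$ with a single zero $\bfp$, $m(\bfp)=m$, having an invariant measure with these two properties. If $m<n$, the singularities of both are canonical.}

\medskip
For $n=3$, (1) covers all log canonical singularities, and so contains McQuillan's lemma on manifolds. For $n=2$ it has no hypothesis on the singularities. By (2), the lemma for canonical singularities is false in every dimension $n\geq4$.

\st{Corollary} {\it Let $U$ be compact, $m\leq 2$ on $Y$, and $\seg(T)=0$. Then $c_1(L)\cdot T=0$ for every line bundle $L$ with a holomorphic connection along the leaves. In particular $K_U\cdot T=\kf\cdot T$.}

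\medskip
The lemma is displayed in \cite{M} as an equivalence, but the implication above is what is argued there. The converse does not hold: for $x\pa_x-y\pa_y+z\pa_z$, the sum of the $x$-axis and the $y$-axis has Lelong number $2$ and residue $1-1=0$.

For reduced singularities on surfaces the lemma goes back to \cite{M98}; see also \cite{B} and \cite[Lemma 7.2]{PS}. The localisation of such intersection numbers at the singularities is studied in \cite{CFS}, and the need for control of the normal bundle in higher dimension is explained in \cite{De}. We know of no vanishing theorem of this kind beyond \cite{M}.

From \cite{M} we use only the formula for $\RES$, but we owe it the strategy. This includes the formal centre manifold, the use of its holonomy to bound the mass of transversals (``almost holonomy'', which builds on an argument of Brunella), integration by parts at saddles, and the identification of cycles in the dual graph as the last obstacle. The gluing in \S I.2 is Demailly's \cite{D}, and the induction in \S III.3 is modelled on Ueda's \cite{U}. The 3-folds of \S IV.2 are among those of Guillot \cite{G}, and the polynomial field is Halphen's \cite{H}. The proof of (1) is organised as follows.

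\smallskip\noindent($\alpha$) We cut $T$ down to a thin horn around an approximate centre manifold, \S I. The cut has finite boundary mass. This removes the dependence on $n$, and leaves a problem about an almost closed current on a surface.

\smallskip\noindent($\beta$) The plane singularities are treated by monotone test functions, \S II. No sectorial conjugation to a normal form is needed.

\smallskip\noindent($\gamma$) The form whose residue we want is lifted to a covering on which the scales of the components are consistent. There the holonomy is linearised to the order that the mass requires, \S III. No projectivity or convexity is needed.

\smallskip
Two limitations should be noted. We work on manifolds, and make no claim about the Deligne--Mumford stacks which \cite{M} also allows. The compact examples are not K\"ahler, and we do not know whether (2) can occur for a global current on a projective manifold.

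\subsection*{De notatione}

Fix Hermitian metrics on $T_U$ and $\kf$, and put $\delta=|v|$, $u_0=\log\delta^2$. Shrink $U$ so that $\delta$ is small only near $Y$. A local generator of the foliation is written $\pa$.

Forms are always restricted to the leaves in $U\setminus Y$. The metric on $\kf$ gives the leaves a norm $|\cdot|$, an operator $d^c=*d$, a Laplacian $\Delta$, and an area form, whose product with $T$ is a measure $\mu$. A smooth $j$-form on $U$ is $O(\delta^j)$, and $\delta^2$ is $\mu$-integrable near $Y$.

We fix a smooth non-decreasing $\chi$, equal to $0$ on $(-\infty,-2]$ and $1$ on $[2,\infty)$, with $\chi'>0$ on $[-1,1]$. The letter $\vartheta$ denotes a smooth non-increasing function on $[0,\infty)$, with small support, equal to $1$ near $0$. The symbols $\ls$, $\asymp$, $O$ hide constants independent of the parameters $R\to\infty$ and $\eta\to0$.

\section*{I. Residues}

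\subsection*{I.1 Measures and flux}

\st{I.1.1 Definition} A smooth 1-form $\alpha$ along the leaves of $U\setminus Y$, with relatively compact support in $U$, is {\it admissible} if $|\alpha|$ is bounded and $|d\alpha|\in L^1(\mu)$. Its {\it flux} is $\Phi(\alpha)=\int d\alpha\wedge T$.

\medskip
Let $0\leq\chi_R\leq1$ be smooth functions which vanish near $Y$ on the support of $\alpha$ and tend pointwise to $1$. Stokes' theorem for $\chi_R\alpha$ gives
\begin{equation}\label{flux}
\Phi(\alpha)=-\lim_{R\to\infty}\int d\chi_R\wedge\alpha\wedge T .
\end{equation}
Lift a section of $\kf|_Y$ locally, and patch by a partition of unity. The result is a compactly supported smooth section $\tau$ of $\kf$ such that,

\smallskip\noindent$(*)$ locally around $Y$, $\tau$ is the sum of a holomorphic section of $\kf$ and a smooth 1-form on $U$.

\smallskip\noindent Any such $\tau$ has $d\tau=O(\delta^2)$, so it is admissible. Up to a universal constant, $\Phi(\tau)$ is the value of $\RES(T)$ on the given section, \cite[\S I.1]{M}. Again up to a constant,
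$$\seg(T)=\lim_{R\to\infty}\int\chi'(u_0+R)\,|du_0|^2\,d\mu .$$
The limit exists by the next fact, which applies to $u_0$ because $u_0$ is quasi-plurisubharmonic and $\pa I\subset I$.

\st{I.1.2 Fact} Let $\phi\geq0$ be smooth with compact support, and $|d\phi|\in L^1(\mu)$. Let $u$ be smooth off $Y$ near this support, with $|du|\ls1$, $\Delta u\geq-C\delta^2$, and $u\asymp u_0$ near $Y$. Then $\phi\Delta u\in L^1(\mu)$, and $\int\phi\chi'(u+R)|du|^2d\mu$ converges. If $\seg(T)=0$, then for every fixed $A$,
$$\int_{|u+R|\leq A}\phi\,(|\Delta u|+|du|^2)\,d\mu\longrightarrow0 .$$

\pf Stokes' theorem for $\phi\chi(u+R)d^cu$ reads
$$\int\phi\chi'(u+R)|du|^2d\mu+\int\chi(u+R)\bigl(\phi\Delta u+\langle d\phi,du\rangle\bigr)d\mu=0 .$$
So $\phi\Delta u\in L^1(\mu)$, and the first integral tends to $-\Phi(\phi d^cu)$. It follows that $\int_{u\geq-R}\phi|du|^2d\mu=O(R)$. If $\seg(T)=0$, the same integral for $u_0$ is $o(R)$. Now use $\chi_R=\chi(3+u_0/R)$ in (\ref{flux}). By Cauchy--Schwarz, $|\Phi(\phi d^cu)|\ls R^{-1}o(R)^{1/2}O(R)^{1/2}\to0$. \done

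\st{I.1.3 Set Up} Until \S IV.2, $m\leq2$ on $Y$, $\seg(T)=0$, and $\tau$ satisfies $(*)$. We have to prove that $\Phi(\tau)=0$.

\medskip
Call $\bfp\in Y$ {\it hyperbolic} if $\dim_\bfp Y=m(\bfp)$. Since $I$ contains $n-m(\bfp)$ functions with independent differentials, the scheme $Y$ is smooth at such a point, and the linear part is invertible on its normal bundle. So near $\bfp$ we have $\Delta u_0+|du_0|^2=\delta^{-2}\Delta\delta^2\gs1$. By I.1.2 the $\mu$-mass of $\{|u_0+R|\leq2\}$ near $\bfp$ tends to $0$, whence,

\st{I.1.4 Fact} Near a hyperbolic point, $\delta\in L^1(\mu)$. An admissible form whose support meets $Y$ only in hyperbolic points has no flux.

\subsection*{I.2 The horn}

Connected components of $Y$ can be treated separately. A non-hyperbolic point with $m=1$ is isolated. Near it we replace $(U,\pa)$ by $(U\times\bc,\pa+y^2\pa_y)$, and place $T$ on $U\times0$. So we may suppose that the non-hyperbolic points form a compact analytic set $Y'$, along which $m=2$ and $\dim Y\leq1$.

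\st{I.2.1 Fact} Let $\bfp\in Y'$ and $N\geq2$. Near $\bfp$, $I$ has generators $f=(f_1,f_2)$ and $z=(z_1,\dots,z_{n-2})$, with the $dz_i$ independent, such that
$$\pa f\equiv Mf \bmod I^2,\qquad \pa z\equiv Az\bmod I^N .$$
Here $M,A$ are holomorphic matrices, $M(\bfp)$ is nilpotent and $A(\bfp)$ is invertible. The germ of $(z)+I^N$ is independent of the choices.

\pf The column $a$ of coefficients of $\pa$ satisfies $\pa a=Ja$, with $J$ its Jacobian. Choose a holomorphic $P$ with $PJP^{-1}=\mathrm{diag}(M,A)$, and put $(f,z)=Pa$. Since the entries of $\pa P$ lie in $I$, this is the case $N=2$.

Given the case $N$, absorb into $A$ the error terms involving $z$. Then $\pa z\equiv Az+g(f)$ modulo $I^{N+1}$, with $g$ homogeneous of degree $N$ and with holomorphic coefficients. Modulo $I^{N+1}$, $\pa$ acts on such polynomials by a matrix $M^{(N)}$ which is nilpotent at $\bfp$. Solve $(A-M^{(N)})h=g$, and replace $z$ by $z+h(f)$.

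For uniqueness put $\mathcal J=(z)+I^N$. On $G_j=(I^j+\mathcal J)/(I^{j+1}+\mathcal J)$ the field $\pa$ acts $\cO$-linearly, and nilpotently modulo the maximal ideal. Suppose that another choice $z'$ lies in $I^j+\mathcal J$, with $j<N$. It generates a submodule $Q\subset G_j$ with $\pa Q=Q$, so $Q=0$ by Krull's intersection theorem. By induction $z'\in\mathcal J$. \done

Fix a large $N$, to be specified in \S I.3. Cover $Y'$ by finitely many charts in which I.2.1 holds for $N+1$. In the $i$th chart, let $F_i$ consist of $z$ and the monomials of degree $N$ in $f$. On a small neighbourhood $V$ of $Y'$ the norms $|F_i|\asymp|z|+\delta^N$ are mutually comparable, and
$$\pa F_i=\mathrm{diag}(A,M^{(N)})F_i+O(\delta|F_i|).$$
For a partition of unity $\theta_i$, put $u=\log\sum\theta_i^2|F_i|^2$. Then $|du|\ls1$, and
\begin{align*}
\Delta u&\geq c\sum\theta_i^2\,|F_i\wedge\pa F_i|^2/|F_i|^4-C\delta^2,\\
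\Delta u+|du|^2&\geq c\sum\theta_i^2\,|\pa F_i|^2/|F_i|^2-C\delta .
\end{align*}
The first inequality follows from the convexity of $\log\sum\exp$ and from $\theta_i^2\Delta\log\theta_i=O(\delta^2)$. The second is a direct computation of $e^{-u}\Delta e^u$.

The function $u-Nu_0$ differs from $\log(1+|z|^2\delta^{-2N})$ by a bounded amount. Fix $L$ so large that $|z|\gs\delta^N$ wherever $u-Nu_0\geq L-2$. Along $Y'$, $A$ is invertible and has no eigenvalue in common with $M^{(N)}$. Hence, after shrinking $V$,
\begin{equation}\label{horn}
\Delta u+|du|^2\gs1\ \text{ if }u-Nu_0\geq L-2,\qquad \Delta u\gs1\ \text{ if }|u-Nu_0-L|\leq2 .
\end{equation}
Choose a smooth $0\leq\phi\leq1$ with compact support in $V$, equal to $1$ near $Y'$, and set
$$\psi=\phi\cdot\chi(L-u+Nu_0).$$

\st{I.2.2 Fact} The support of $\psi$ lies in a {\it horn} $|z|\ls\delta^N$. The measure $\beta=|d\psi|\mu$ is finite, and $\Phi(\tau)=\Phi(\psi\tau)$.

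\pf By I.1.4, $|d\phi|\in L^1(\mu)$ and $\Phi((1-\phi)\tau)=0$. So I.1.2 applies to $\phi$ and $u$. With the second part of (\ref{horn}), it shows that $\beta$ is finite. With the first part, and $\chi_R=\chi(u+R)$, it shows that $\Phi((\phi-\psi)\tau)=0$. \done

\subsection*{I.3 Reduction to the plane}

Complete $z$ to coordinates $(x,y,z)$. On $Z=\{z=0\}$ consider the plane field $(\pa x)|_Z\pa_x+(\pa y)|_Z\pa_y$. Its coefficients generate $I|_Z$, and on the horn it differs from $\pa$ by $O(\delta^N)$. Letting $N\to\infty$ defines, at each point of $Y'$, a non-zero formal plane field with nilpotent linear part. Off a finite subset of $Y'$, and along $Y\setminus Y'$, the plane field is a unit times $x^j\pa_y$ or $x^j\pa_x$ in suitable coordinates.

At the finitely many other points we apply Seidenberg's theorem \cite{S} to the formal field. After finitely many point blow ups we have the following.
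\begin{itemize}
\item $I$ is monomial, and its zero set $D$ has simple normal crossings.
\item Each singularity of the saturated foliation has a non-zero eigenvalue, and its ratio of eigenvalues is not a positive rational.
\item The non-invariant components of $D$ are disjoint, and everywhere transverse to the saturated foliation.
\end{itemize}
One more blow up puts the strong separatrix of each saddle node in $D$. All the centres are zeros of the field, so we can blow up the same points in $U$, and $\pa$ remains holomorphic.

These blow ups are chosen before $N$, and they cost a fixed number of powers of $\delta$. For large $N$, therefore, the transformed horn meets the preimage of $Y$ only in $D$, and on it the transforms of the various $Z$ agree to order $\delta^{N-N_0}$, with $N_0$ independent of $N$.

\st{I.3.1 Convention} A quantity which is $O(\delta^{N-N_0})$ on the horn is {\it negligible}. All test forms below, and their derivatives, are bounded by negative powers of $\delta$ which do not depend on $N$. We take $N$ so large that negligible errors contribute $O(\delta^2)\in L^1(\mu)$, and omit them from the formulae. Forms defined only near $D$ are cut off away from $D$. The extra terms so produced have compact support in $U\setminus Y$, and are omitted too.

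\medskip
Near a point of $D$ there are now functions $x,y$ such that $D$ is $\{x=0\}$ or, at a {\it corner}, $\{xy=0\}$. We write $\pa=\omega w$, with $\omega$ a unit times $x^py^q$, and $q=0$ off the corners. Also $\log\delta=\ell+O(1)$, where $\ell$ is a positive combination of the logarithms of the moduli of the equations of $D$. Dulac's preliminary normal forms, which converge when a remainder of any prescribed finite order is allowed \cite{Du,MM}, give the following list up to negligible errors.

\st{I.3.2 Set Up} The point is of one of the following types.
\begin{itemize}
\item[(a)] {\it Regular}: $wx=0$, $wy=1$, and it is not a corner.
\item[(b)] {\it Transverse}: $wx=x$, $wy=0$.
\item[(c)] {\it Poincar\'e}: $w$ has diagonal linear part, whose eigenvalues are non-zero with ratio outside $\br_{<0}$.
\item[(d)] {\it Node}: $wx=x^{r+1}(1+O(x))$, $wy=y$, with $r\geq1$.
\item[(e)] {\it Leg}: $wx=x$, $wy=-\lambda y+O(x)$, with $\lambda>0$, and it is not a corner.
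\item[(f)] {\it Neck}: a corner with $wx=x$, $wy=y(-\lambda+P(s))$, $\lambda>0$. If $\lambda=i/j$ in lowest terms, then $s=x^iy^j$ and $P$ is a polynomial with $P(0)=0$. If $\lambda$ is irrational, $P=0$.
\end{itemize}
At a neck we put $\nu=|s|^r$ if $P$ has order $r$, and $\nu=0$ if $P=0$. A component $C$ of $D$ with regular points is called {\it invariant}. It lies over $Y'$, so it is compact. We write $p(C)$ for the order of $\omega$ along it.

Nilpotence of the linear part persists under blowing up, so $p+q>0$ at a node. At a corner node we even have $q>0$. Otherwise $\{y=0\}$ would be an exceptional $\bp^1$, on which $\pa$ is a non-zero vector field with a zero of order $p+r+1\geq3$.

Let $\Vert\cdot\Vert$ be the leafwise norm in which $w$ has length one. Let $\sigma$ be the product of its area form with $\psi T$, and put
$$E=|x|^{-p}|y|^{-q}.$$
Then $|\alpha|\asymp\Vert\alpha\Vert/E$ for 1-forms, and $\psi\mu\asymp E^2\sigma$. From now on {\it integrable} refers to $\sigma$, and $\int\Omega$ means $\int\Omega\wedge\psi T$. A 1-form is {\it admissible} if $\Vert\alpha\Vert\ls E$ and $\Vert d\alpha\Vert$ is integrable, and its flux is $\Phi_\psi(\alpha)=\Phi(\psi\alpha)$. By (\ref{flux}) the flux vanishes if $\int\Vert d\chi_R\Vert\,\Vert\alpha\Vert\,d\sigma\to0$.

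The letter $\xi$ denotes a real field $\Re(cw)$ with $c$ constant. For $\alpha$ and $f$ with compact support off $D$, Stokes' theorem gives
\begin{equation}\label{stokes}
\Bigl|\int d\alpha\Bigr|\ls\int\Vert\alpha\Vert E^{-1}d\beta,\qquad
\Bigl|\int\xi f\,d\sigma\Bigr|\ls\int|f|E^{-1}d\beta .
\end{equation}
The transform of a closed positive current under a point blow up has locally finite mass. Moreover $wu_0=2w\ell+O(|wx|+|wy|)$. So I.1.2 yields
\begin{equation}\label{mass}
|wx|^2+|wy|^2\ \text{ is integrable},\qquad \int_{|\ell+R|\leq2}|w\ell|^2d\sigma\longrightarrow0 .
\end{equation}

\section*{II. Particular Singularities}

\subsection*{II.1 Regular points}

By (\ref{mass}), $\sigma$ is finite near a regular point. A {\it first integral} there is a function $t$ which can serve as the coordinate $x$ in I.3.2(a). Two first integrals are related, up to a negligible error, by an invertible germ $t'=g(t)$.

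\st{II.1.1 Fact} Let $C$ be invariant and $a\leq p(C)$. If $|x|^{-a}$ is integrable near one regular point of $C$, it is integrable near all of them.

\pf We may suppose $a>0$. In a regular chart, two non-negative 2-forms $\theta,\theta'$ in $y$, with compact support and integral one, differ by $d\alpha$ with $\alpha$ compactly supported. Apply (\ref{stokes}) to $\chi(\ell+R)F\alpha$, where $F=|x|^{-a}/(1+\eta|x|^{-a})$. As $\sigma$ is finite, $R\to\infty$ gives $\int F(\theta-\theta')=O(1)$. Now let $\eta\to0$, and use the connectedness of the regular part of $C$. \done

\st{II.1.2 Definition} Let $k(C)\leq p(C)$ be the least integer $k\geq0$ such that $|x|^kE$ is integrable near the regular points of $C$. Call $C$ {\it thin} if $k(C)=0$.

\subsection*{II.2 Sinks}

\st{II.2.1 Fact} Suppose that $\xi\ell\leq-c<0$ and $\xi E\geq0$ in a chart. Let $B\geq0$ be bounded and compactly supported there, and suppose that the negative part $(\xi B)^-E$ is integrable. Then $|\xi B|E$ is integrable, and $\int_{|\ell+R|\leq2}BE\,d\sigma\to0$.

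\pf Let $E_\eta=E/(1+\eta E)$, and let $G$ be either $1$ or $1-\chi((\ell+R)/2)$. Apply (\ref{stokes}) to $BGE_\eta\,\chi(\ell+R')$. The derivative of the last factor contributes $\ls\eta^{-1}\sigma\{|\ell+R'|\leq2\}$, which tends to $0$ as $R'\to\infty$ by (\ref{mass}). Since $\xi E_\eta\geq0$ and $\xi G\geq0$, we obtain
$$\int\bigl((\xi B)^+G+B\,\xi G\bigr)E_\eta\,d\sigma\ls\int(\xi B)^-GE\,d\sigma+\int G\,d\beta .$$
Let $\eta\to0$. The first choice of $G$ proves the first assertion. For the second choice the right side tends to $0$ as $R\to\infty$. \done

\st{II.2.2 Corollary} At a transverse point, a Poincar\'e point, or a corner node, the invariant branches of $D$ are thin, and admissible forms supported near the point have no flux. At a transverse point which is not a corner, $|x|E$ is integrable.

\pf At a transverse point take $\xi=-\Re w$ and $B=\vartheta(|x|)\vartheta(|y|)$. At a Poincar\'e point choose $\xi$ contracting in both eigendirections, and take $B=\vartheta(|x|^2+|y|^2)$. In both cases $\xi B\geq0$, and $\xi B>0$ at some regular point of each invariant branch. These branches are therefore thin.

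At a corner node take $\xi=-\Re w$. It satisfies the hypotheses of II.2.1 because $q>0$. First use $B=\vartheta(|y|)\chi(\Re x^{-r}-R_0)$, with $R_0$ large and fixed. Here $\xi B\geq0$, and we find that $\{y=0\}$ is thin. Then use $B=\vartheta(|x|)\vartheta(|y|)$. The negative part of $\xi B$ meets $D$ only in regular points of $\{y=0\}$, so II.2.1 applies, and $\{x=0\}$ is thin.

The remaining assertions follow from the last conclusion of II.2.1, with $\chi_R=\chi(\ell+R)$. \done

\subsection*{II.3 Nodes}

For $a>0$ and large $\zeta\in\bc$, put
$$F_{a,\eta}(\zeta)=\frac{\Re\zeta}{|\zeta|}\cdot\frac{|\zeta|^a}{1+\eta|\zeta|^a}.$$
This function is bounded, and $|F_{a,\eta}|+|\zeta||\nabla F_{a,\eta}|\ls|\zeta|^a$. Its derivative in the direction of $\Re\zeta$ is non-negative, and as $\eta\to0$ it tends to a limit which is at least $\min(1,a)|\zeta|^{a-1}$.

\st{II.3.1 Fact} Let $B\geq0$ be bounded and compactly supported in a chart. Let $\zeta$ be a function on its support which tends to $\infty$ exactly along $D$, with $\xi\zeta=1+O(|\zeta|^{-\epsilon})$ for some $\epsilon>0$. Let $a\geq0$. Suppose that $B|\zeta|^a\ls E$, and that $B|\zeta|^{-1}$ and $|\zeta|^a\xi B$ are integrable. Then $B|\zeta|^{a-1}$ is integrable.

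\pf Suppose that $0<b\leq a$ and that $B|\zeta|^{b-1-\epsilon}$ is integrable. Apply (\ref{stokes}) to $BF_{b,\eta}(\zeta)\chi(R-\log|\zeta|)$. The derivative of the last factor is $O(|\zeta|^{-1})$, so its contribution vanishes as $R\to\infty$. We are left with
$$\int B\,\frac{\pa F_{b,\eta}}{\pa\Re\zeta}\,d\sigma=O(1).$$
By Fatou's lemma $B|\zeta|^{b-1}$ is integrable. Finitely many such steps lead from $b=0$ to $b=a$. \done

\st{II.3.2 Fact} At a node which is not a corner, $\{x=0\}$ is thin, and admissible forms supported near the node have no flux.

\pf Put $B=\vartheta(|y|)$. We first show that $B|x|^r$ is integrable. Let $W=|x|^{-r}/(1+\eta|x|^{-r})$ and $f=BW\,\overline{w\log x}$. Then $|f|\ls1$. Since $w\log x$ is holomorphic,
$$-\Re(wf)\geq\frac{cB|x|^r}{(1+\eta|x|^{-r})^2}-C|wB| ,$$
and $wB$ is integrable because it is supported near regular points. Apply (\ref{stokes}) to $f\chi(\ell+R)$. The derivative of the cut-off contributes $\ls\eta^{-1}\int_{|\ell+R|\leq2}|x|^{2r}d\sigma$, which tends to $0$ by (\ref{mass}). Letting $\eta\to0$ proves the claim.

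Next, $\xi=\Re(iw)$ annihilates $B$. So II.3.1, with $\zeta$ a constant multiple of $x^{-r}$ and $a=p/r$, shows that $B|x|^rE$ is integrable. As $\Vert d\ell\Vert\ls|x|^r$, admissible forms have no flux.

Finally take $\xi=-\Re w$, so that $\xi B\geq0$ and $\xi E_\eta=O(|x|^rE)$. Applying (\ref{stokes}) to $BE_\eta\chi(\ell+R)$ shows that $(\xi B)E$ is integrable. So $\{x=0\}$ is thin. \done

\subsection*{II.4 Saddles}

\st{II.4.1 Fact} Near a neck, $\nu E$ is integrable. In particular $\nu=O(|x|^{k(C)})$ near the regular points of $C=\{x=0\}$, and similarly on the other branch.

\pf Suppose $P\neq0$. Take $\xi=\Re(iw)$, and let $\zeta$ be the constant multiple of $s^{-r}$ for which $\xi\zeta=1+O(s)$. Then $\xi|x|=0$ and $\xi\log|y|=O(\nu)$. Also $\nu\ls|x|^2+|y|^2$ is integrable by (\ref{mass}).

Apply II.3.1 with $B$ a function of $|x|$ supported in an annulus, and $a=q/jr$. It shows that $\nu E$ is integrable near the regular points of $\{y=0\}$. Dividing $w$ by a unit exchanges the roles of $x$ and $y$, so the same holds for $\{x=0\}$.

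By this symmetry we may suppose $p/i\leq q/j$. Keep $a=q/jr$, and take
$$B=\vartheta(|x|)\vartheta(|y|)\,|x|^{qi/j-p}.$$
Then $B$ is bounded, and $B|\zeta|^a\asymp E$ near the neck. The function $|\zeta|^a\xi B$ is $O(\nu E)$ and is supported where $\vartheta'(|y|)\neq0$, so it is integrable. Apply II.3.1 again. \done

\st{II.4.2 Fact} Near a leg there is an admissible form with no flux which equals $\tau$ close to the leg.

\pf By $(*)$, $\tau(w)=x^{-p}f(x,y)+O(1)$ with $f$ holomorphic. For $a\geq1$ the operator $-a-\lambda y\pa_y$ is invertible on convergent series in $y$. By descending induction on $a$ we find $g=\sum_{a=1}^px^{-a}g_a(y)$ with $\Vert\tau-dg\Vert\ls1$. For $B=\vartheta(|y|)$ consider
$$B(\tau-dg)+d(Bg).$$
Both terms are admissible. Take $\chi_R=\chi(\ell+R)$. The first term has no flux by (\ref{mass}), since $|w\ell|\asymp1$. For the second, (\ref{stokes}) applied to $Bg\,d\chi_R$ bounds $|\int d\chi_R\wedge d(Bg)|$ by a constant times $\beta\{|\ell+R|\leq2\}$, which tends to $0$. \done

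\st{II.4.3 Summary} There is an admissible $\tau'$ with $\Phi_\psi(\tau')=\Phi(\tau)$. It equals $\tau$ near the necks, and it vanishes near all other non-regular points of $D$.

\pf Let $\phi_0$ be smooth, equal to $1$ near the transverse components, the Poincar\'e points and the nodes, and supported close to them. Split it by a partition of unity which is locally constant near the corners, Poincar\'e points and nodes. Each resulting function $\phi_i$ has $\Vert d\phi_i\Vert E$ integrable. Indeed, $d\phi_i$ is supported near regular points of thin components, or near transverse points which are not corners, where $\Vert d\phi_i\Vert\ls|x|$. So each $\phi_i\tau$ is admissible, and it has no flux by II.2.2, II.3.2 or thinness. Subtract from $\tau$ the form $\phi_0\tau$ and the forms of II.4.2. \done

\section*{III. Almost holonomy}

\subsection*{III.1 Transport}

For each invariant $C$, let $C^*$ be the complement of very small discs around its non-regular points. The chart of a neck meets each of its two $C^*$ in an annulus, which we call an {\it end}. Retract a neighbourhood of $C^*$ smoothly onto $C^*$, using the coordinate $y$ over the end in $\{x=0\}$ and the coordinate $x$ over the end in $\{y=0\}$. Let $X$ be the union of these neighbourhoods and the neck charts. It contains the support of $\tau'$.

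A {\it probe} is the pull back under the retraction of a smooth 2-form on $C^*$ with compact support in a small disc or in an end. Its {\it mass} is the integral of that form. If the form is non-negative, so is the probe along the leaves near $C$.

Let $\Gamma$ be the graph whose vertices are the invariant components and whose edges are the necks. The product of the numbers $\lambda^{\pm1}$ along a loop is its {\it multiplier}, cf. \cite[\S I.4]{M}. Let $\tilde\Gamma\to\Gamma$ and $\tilde X\to X$ be the coverings defined by the kernel of the multiplier, taken on each connected component. On the vertices of $\tilde\Gamma$ there is a {\it scale} $c_C>0$ such that $c_C=\lambda c_{C'}$ at each neck, where $C=\{x=0\}$ and $C'=\{y=0\}$. Deck transformations multiply the scale by constants. The {\it height} of $C$ is $H_C=p(C)/c_C$.

We pull $\psi T$ back to $\tilde X$. Summation over the fibres takes compactly supported admissible forms on $\tilde X$ to admissible forms on $X$, and preserves the flux.

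\st{III.1.1 Fact} Let $\theta,\theta'$ be probes, each of mass $1/c_C$ for its own component $C$. Suppose that they lie over the same regular chart, the same end, or the two ends of a neck. Let $F$ be a function on this chart, end, or neck, with $|F|\ls E$ and $\Vert dF\Vert\ls\nu E$, where $\nu=0$ on a regular chart. Then there is a compactly supported $\alpha$ with $\Vert\alpha\Vert\ls1$ such that
$$d(F\alpha)=F(\theta-\theta')+O(\nu E).$$
If $F$ is bounded, then $\int F(\theta-\theta')=O(1)$, with a bound independent of $\sup|F|$.

\pf In the first two cases, pull back a compactly supported primitive of $\theta-\theta'$. For the third, put $\alpha_0=\vartheta(|x|)\vartheta(|y|)\,d\arg x/2\pi$, with $\vartheta$ dropping to $0$ within the ends. Along the leaves $\lambda\,d\arg x+d\arg y=O(\nu)$. So $d\alpha_0=\lambda^{-1}\theta_C-\theta_{C'}+O(\nu)$, where $\theta_C,\theta_{C'}$ are probes of mass one on the two ends. Divide by $c_{C'}$, and correct within each end.

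The error $\nu E$ is integrable by II.4.1. If $F$ is bounded, apply (\ref{stokes}) to $\chi_RF\alpha$. On a neck take $\chi_R=\chi(\lambda\log|x|+\log|y|+R)$, whose derivative is $O(\nu)$. In the other cases $\sigma$ is finite, and $\chi(\ell+R)$ will do. \done

On the end in $C=\{x=0\}$, the branches of $t_e=xy^{1/\lambda}$ satisfy $w\log t_e=O(\nu)$. Integrating along the leaves, and using II.4.1, we get for any local first integral $t$,
\begin{equation}\label{end}
t_e=g(t)(1+O(\nu))=g(t)\bigl(1+O(|t|^{k(C)})\bigr),
\end{equation}
with $g$ an invertible germ.

\subsection*{III.2 Cycles}

\st{III.2.1 Definition} A vertex $C$ of $\tilde\Gamma$ is {\it free} if there is an infinite path $C=C_0,C_1,\dots$ with $H_{C_j}\geq H_C$ for all $j$ and $c_{C_j}\to0$. This depends only on the image of $C$ in $\Gamma$.

\medskip
Every loop in $\Gamma$ with multiplier different from $1$ passes through a free vertex. To see this, run round it repeatedly in the direction in which the scale tends to $0$. The heights either take the value $0$ or tend to $\infty$. So they attain a minimum, and a vertex where they do so is free.

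Write $\Omega\sim0$ if $\Omega-d\gamma$ is integrable for some compactly supported $\gamma$ on $\tilde X$ with $\Vert\gamma\Vert\ls E$.

\st{III.2.2 Fact} Let $C$ be free, $t$ a first integral in a regular chart of $C$, and $\theta$ a probe there. Then $t^{-a}\theta\sim0$ for every integer $a\leq p(C)$.

\pf Write $c_j$ for the scale of $C_j$. We prove the assertion on $C_j$ for all integers $a\leq c_jH_C$. These satisfy $a\leq p(C_j)$. For $a\leq0$ the form is integrable. As $c_j\to0$, only finitely many pairs $(j,a)$ have $a\geq1$. We use induction on $a/c_j$ and, for equal values of this ratio, descending induction on $j$.

By III.1.1, the class of $t^{-a}\theta$ depends linearly on the mass of $\theta$ alone. By induction, a change of first integral multiplies the class by a non-zero constant. So it is enough to treat one probe of non-zero mass. We place it on the end of the neck from $C_j=\{x=0\}$ to $C_{j+1}=\{y=0\}$. By (\ref{end}) and II.4.1 we may replace $t$ by $t_e$.

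If $a'=a/\lambda$ is not an integer, transport $\theta$ once round the end. This gives $(e^{2\pi ia'}-1)t_e^{-a}\theta\sim0$, as required.

If $a'$ is an integer, $F=t_e^{-a}=x^{-a}y^{-a'}$ is single valued on the neck. Since $a'/c_{j+1}=a/c_j\leq H_C$, we have $|F|\ls E$. By III.1.1, $F\theta$ is equivalent to $F\theta'$ for a probe $\theta'$ on $C_{j+1}$. By (\ref{end}), up to an integrable error $F$ is there a Laurent polynomial in a first integral, with a pole of order $a'$. So $F\theta'\sim0$ by induction. \done

\st{III.2.3 Corollary} The form $\tau'$ is the sum over the fibres of a compactly supported admissible form on $\tilde X$.

\pf Cut every neck which has a free vertex, along one end belonging to a free vertex. All loops in the remaining graph have multiplier $1$, so the pieces of $X$ lift to $\tilde X$. We therefore have a compactly supported $\varphi$ on $\tilde X$ whose sum over the fibres is $1$, and which is locally constant except over the cut ends. Over a cut end, $d\varphi$ is $d\vartheta(|y|)$ on one lift and $-d\vartheta(|y|)$ on another, or else it is zero.

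On such an end $\tau'=\tau$. Use $(*)$, a partition of unity in $y$, and Laurent expansion in a first integral. They express $d\vartheta(|y|)\wedge\tau$ as an integrable form plus a finite sum of forms $t^{-a}\theta$ with $a\leq p(C)$. By III.2.2 it equals $d\gamma$ up to an integrable form.

Let $\gamma_+$ and $\gamma_-$ be the translates of $\gamma$ belonging to the two lifts. Then $\varphi\tau'-\sum(\gamma_+-\gamma_-)$, the sum being over the cut ends, is admissible. Its sum over the fibres is $\tau'$. \done

\subsection*{III.3 Linearisation}

\st{III.3.1 Fact} A compactly supported admissible form on $\tilde X$ has no flux.

\pf Take a finite subgraph of $\tilde\Gamma$ carrying the support. Cover the corresponding part of $\tilde X$ by its neck charts, and by finitely many regular charts over small discs with connected intersections. A {\it gauge} is a choice of functions
$$\rho_i=c_C\log|t_i|,\qquad \rho_e=c_C\log|x|+c_{C'}\log|y|+\Re Q_e(s)$$
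on the regular charts and the necks respectively. Here $t_i$ is a first integral, and $Q_e$ is a holomorphic germ, constant if $\lambda$ is irrational. For every chart $\Vert d\rho\Vert E$ is integrable, by II.4.1. By (\ref{end}), on an overlap over $C$,
$$\rho_i-\rho_j=\Re h_{ij}(t)+O(|t|^{k(C)}),$$
where $h_{ij}$ is a polynomial of degree less than $k(C)$.

Suppose that all the $\Re h_{ij}$ vanish. Choose a partition of unity $\phi_i$, locally constant near the necks, and put $\chi_R=\sum\phi_i\chi(\rho_i+R)$. Then $\Vert d\chi_R\Vert$ tends pointwise to $0$. It is dominated by the $\Vert d\rho_i\Vert$ and, on the overlaps, by the $|\rho_i-\rho_j|$. These have integrable product with $E$, so the flux is zero.

It remains to find such a gauge. The {\it order} of a gauge is the least value of $\mathrm{ord}(\Re h_{ij})/c_C$ over all overlaps. It takes finitely many values. Choose a gauge of maximal order $\kappa$, and suppose that $\kappa<\infty$.

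\smallskip{\it The affine cocycle.} Call $C$ {\it active} if $\kappa c_C$ is an integer less than $k(C)$. On other components all overlaps already have order greater than $\kappa$. Call a neck active if it has an active vertex, and both $\kappa c_C$ and $\kappa c_{C'}$ are integers. Let $\mathcal G$ be the graph whose vertices are the active necks and the regular charts of active components, and whose edges are their overlaps.

If $\kappa>0$, each of these charts carries a single valued $\zeta_i$ with $|\zeta_i|=e^{-\kappa\rho_i}$, namely
$$t_i^{-\kappa c_C}\qquad\text{or}\qquad x^{-\kappa c_C}y^{-\kappa c_{C'}}e^{-\kappa Q_e(s)}.$$
Since the gauge has order $\kappa$, on each edge
$$\zeta_j=g_{ji}(\zeta_i)+O(|t|),\qquad g_{ji}(\zeta)=u_{ji}\zeta+b_{ji},\quad|u_{ji}|=1 .$$
If $\kappa=0$, put $\zeta_i=-\rho_i$. The same relation then holds, with $g_{ji}$ a translation of $\br$.

Suppose that, on each connected component of $\mathcal G$, the group formed by composing the $g_{ji}$ along loops has a fixed point. Then there are constants $b_i$ with $g_{ji}(b_i)=b_j$. Replacing $\zeta_i$ by $\zeta_i-b_i$ gives a new gauge, in which every edge of $\mathcal G$ has order greater than $\kappa$. Two other kinds of overlap must be checked.
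\begin{itemize}
\item At the end of an active neck in an inactive $C'$, we have $\kappa c_{C'}\geq k(C')$. So the change is $O(|t|^{k(C')})$.
\item At the end of an inactive neck in an active $C$, the function $\zeta_e$ is multivalued, with monodromy a non-trivial rotation. The zeros of the new $\zeta_i$ define, through the affine relations, a point in the $\zeta_e$-plane which is fixed by this rotation. That point is $0$, so these overlaps also have order greater than $\kappa$.
\end{itemize}
This contradicts the maximality of $\kappa$.

Hence the group of some component $\mathcal G_0$ has no fixed point. A group of orientation preserving isometries of $\bc$ or $\br$ with no fixed point contains a non-trivial translation. So from every regular chart of $\mathcal G_0$ there is a closed chain of charts along which the composite of the $g_{ji}$ is a non-trivial translation.

\smallskip{\it The mass bound.} Let $H$ be the least height of an active component occurring in $\mathcal G_0$. Suppose first that $\kappa>0$. We claim that $|\zeta|^{a-1}$ is integrable near the regular points of these components for all $a\leq H/\kappa$. This is clear for $a\leq1$. Choose $\epsilon>0$ with $|t|\ls|\zeta|^{-\epsilon}$ on all the overlaps, and suppose the claim known for $a-\epsilon$, where $1<a\leq H/\kappa$.

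Take a closed chain $V_0,\dots,V_L=V_0$ as above. Composing the $\zeta_i$ with isometries, we get functions $\zeta^{(l)}$ on $V_l$ such that
$$\zeta^{(l)}=\zeta^{(l-1)}+O(|t|),\qquad \zeta^{(L)}=\zeta^{(0)}+b,$$
and we may suppose $b>0$. Choose non-negative probes $\theta_l$ over $V_{l-1}\cap V_l$ for $1\leq l\leq L$, and $\theta_0=\theta_{L+1}$ over $V_0$, all of mass $1/c_C$. Put $F=F_{a,\eta}$.

As $\kappa a\leq H$, we have $|\zeta|^a\ls E$ on each regular chart or end which the chain uses. The same holds on the whole of each neck which it crosses, since both vertices of that neck are active. So III.1.1 and the inductive hypothesis give, respectively,
$$\int F(\zeta^{(l)})(\theta_l-\theta_{l+1})=O(1),\qquad
\int\bigl(F(\zeta^{(l)})-F(\zeta^{(l-1)})\bigr)\theta_l=O(1).$$
Summing over $l$,
$$\int\bigl(F(\zeta^{(0)}+b)-F(\zeta^{(0)})\bigr)\theta_0=O(1).$$
The integrand is non-negative, and its limit as $\eta\to0$ is $\gs|\zeta|^{a-1}\theta_0$. Fatou's lemma and II.1.1 prove the claim.

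On a component $C$ of height $H$, the claim with $a=H/\kappa$ says that $|t|^{\kappa c_C}E$ is integrable. So $k(C)\leq\kappa c_C$, which contradicts the activity of $C$.

If $\kappa=0$, use instead $F=e^{a\zeta}/(1+\eta e^{a\zeta})$. It is increasing, and $|F|+|F'|\ls e^{a\zeta}$. The same summation, with $|t|\ls e^{-\epsilon\zeta}$, shows step by step that $e^{a\zeta}$ is integrable for $0\leq a\leq H$. So a component of height $H$ is thin, which again contradicts its activity. \done

\section*{IV. Globalisation}

\subsection*{IV.1 At most two zero eigenvalues}

\st{IV.1.1 Fact} In the set up I.1.3, $\Phi(\tau)=0$. In particular part (1) of the Theorem and the Corollary hold.

\pf By II.4.3, $\Phi(\tau)=\Phi_\psi(\tau')$, and this is zero by III.2.3 and III.3.1.

For the Corollary, let $\tau$ be the difference between the given connection on $L$ and the Chern connection of a Hermitian metric. It satisfies $(*)$, and $d\tau$ is, up to sign, the curvature along the leaves. So $c_1(L)\cdot T=0$. The Lie derivative is a connection along the leaves on $K_U\otimes\kf^{-1}$. \done

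\subsection*{IV.2 Three zero eigenvalues}

In both examples $\kf$ is trivial, and $v$ is a vector field with complex time $t$. We write $h=\mathop{\rm Im}t$. The group $\Lambda\subset\mathrm{PSL}_2(\br)$ is a cocompact lattice, and $dg$ is Haar probability on $S=\Lambda\backslash\mathrm{PSL}_2(\br)$.

\st{IV.2.1 Example} Let $\Lambda$ be torsion free. In the projective space of complex matrices $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, let $\mathcal U$ be the open set where $\Re(gg^*)$ is positive definite. Its complement consists of the matrices of rank one whose image is a real line. Taking $\Re(gg^*)$ modulo scalars is an $\mathrm{SL}_2(\br)$-equivariant map from $\mathcal U$ to the hyperbolic plane, with compact fibres. So $U=\Lambda\backslash\mathcal U$ is a compact complex 3-fold.

Right multiplication by $n_t=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ is a flow on $U$. In the chart $d=1$ its generator is
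$$v=-ac\,\pa_a+(a-bc)\pa_b-c^2\pa_c .$$
It vanishes on two curves $Y_\pm$, given by $a=c=0$ and $\pm\mathop{\rm Im}b>0$. Its linear part there is nilpotent, so $m=3$.

Let $\mu$ be the image of $dg\,dh$ under the map $S\times\br\to U$, $(g,h)\mapsto gn_{ih}$. Projectively,
$$gn_{ih}=g\begin{pmatrix}|h|^{1/2}&0\\0&|h|^{-1/2}\end{pmatrix}\begin{pmatrix}1/|h|&\pm i\\0&1\end{pmatrix},\qquad \pm h>0 .$$
Since $S$ is compact, this point approaches $Y_\pm$ uniformly as $h\to\pm\infty$. In local charts $|a|+|c|\ls1/|h|$ and $|a-bc|\asymp1/|h|$. Hence $\delta\asymp1/(1+|h|)$, and $\delta^2\in L^1(\mu)$. So $\mu$ defines a positive current $T$ of finite mass, tangent to $v$.

For a smooth function $f$ put $\mathcal E_f(h)=\int_Sf(gn_{ih})\,dg$. Real translations in $t$ preserve $dg$. So, whenever $\bar vf\in L^1(\mu)$,
\begin{equation}\label{ends}
\int\bar vf\,d\mu=\frac i2\int\mathcal E_f'(h)\,dh ,
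\end{equation}
and there is a conjugate formula for $v$. For a smooth 1-form $\alpha$ we have $d\alpha(v,\bar v)=v(\alpha(\bar v))-\bar v(\alpha(v))$. Both terms are $O(\delta^2)$, and $\alpha(v)$, $\alpha(\bar v)$ vanish on $Y$. By (\ref{ends}), $T$ is closed.

If $f=1$ near $Y_+$ and $f=0$ near $Y_-$, then (\ref{ends}) equals $i/2$. Thus $\Phi(f\,dt)\neq0$, that is, $\RES(T)\neq0$. On the other hand, $v$ multiplies each of its own coefficients by $-2c$, so $|du_0|\ls1/|h|$ on the support of $\mu$. The integral defining $\seg(T)$ is therefore $\ls\int_{|h|\asymp e^{R/2}}h^{-2}dh$, which tends to $0$.

Finally consider the entire curve $t\mapsto gn_t$, for any $g\in S$. The horocycle flow on $S$ is uniquely ergodic \cite{F}. Apply this on each line $h=$ const., and use dominated convergence in $h$. We find that integration over the disc $|t|<R$, divided by $2R$, converges to $T$. The boundary of the disc has length $O(\log R)$. So $T$ is, up to a constant factor, an Ahlfors current.

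\st{IV.2.2 Example} On $\bc^3$ let
$$v=\sum_{j=1}^3\Bigl(x_j^2-\frac{15}{64}\,q(x)\Bigr)\frac{\pa}{\pa x_j},\qquad q=\sum_jx_j^2-\sum_{j<k}x_jx_k .$$
At a zero all the $x_j^2$ are equal, so $q$ is $0$ or $4x_1^2$. In either case $x=0$. The linear part at the origin is zero.

Let $\Lambda$ be the $(4,4,4)$ triangle group. Let $J_0$ be its quotient map from the upper half plane to $\bp^1$, branched over $e_1,e_2,e_3\in\bc$. For $g\in S$ put $J=J_0\circ g$ and
$$x_j^g(t)=\frac{J''}{2J'}-\frac{J'}{J-e_j}.$$
Then $dx_j^g/dt=(x_j^g)^2+\frac12\{J,t\}$. Schwarz's formula for the triangle function reads
$$\{J,t\}=-\frac{15}{32}\sum_{j}\frac{(J')^2\prod_{k\neq j}(e_j-e_k)}{(J-e_j)\prod_k(J-e_k)}=-\frac{15}{32}\,q(x^g).$$
So $x^g$ is a non-constant meromorphic solution of $v$. Its poles are simple, and lie at the ramification points of $J$.

Put $\Xi(g)=x^g(i)$. It does not vanish, and it has simple poles along finitely many circles in the 3-manifold $S$, so $\Xi\in L^1(S)$. If $g'$ is the affine map $t\mapsto t_1+ht$, with $t_1\in\br$ and $h>0$, then $x^g(t_1+ih)=\Xi(gg')/h$. Let $\mu$ be the image of $dg\,dh$, $h>0$, under $\Xi(g)/h$. Then
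$$\int_{|x|<r}|x|^2d\mu=r\int_S|\Xi|\,dg .$$
Since $\delta\asymp|x|^2$, $\mu$ defines a positive current $T$. Since $|du_0|\ls|x|$, we have $\seg(T)=0$.

For $f$ smooth with compact support, (\ref{ends}) holds with $\mathcal E_f(h)=\int f(\Xi(g)/h)\,dg$. This function tends to $0$ as $h\to0$, and to $f(0)$ as $h\to\infty$. So $\int\bar vf\,d\mu=if(0)/2$. As before $T$ is closed, and $\RES(T)$ is a non-zero multiple of evaluation at the origin.

\st{IV.2.3 Fact} Part (2) of the Theorem holds.

\pf Multiply IV.2.1 by $(\bp^1)^{n-3}$, or IV.2.2 by $\bc^{n-3}$. Add to $v$ the field $y^2\pa_y$ on $m-3$ of the new factors, and $z\pa_z$ on the other $n-m$. Place $T$ over the origin of the new factors. We still have $\seg(T)=0$ and $\RES(T)\neq0$, and $m(\bfp)=m$ at every zero.

If $m<n$, the singularities are log canonical. By \cite[III.i.3]{MP}, a log canonical singularity is canonical unless it is radial, that is, generated by $\sum_{i\leq r}n_ix_i\pa_{x_i}$ with $n_i\in\bz_{>0}$. A radial singularity has $\dim_\bfp Y=m(\bfp)$, whereas here $\dim Y\leq1$ and $m\geq3$. \done

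\begin{thebibliography}{CFS}

\bibitem[B]{B} M. Brunella, Courbes enti\`eres et feuilletages holomorphes, {\it Enseign. Math.} 45 (1999), 195--216.

\bibitem[CFS]{CFS} M. Corr\^ea, A. Fern\'andez-P\'erez, M. G. Soares, Brunella--Khanedani--Suwa variational residues for invariant currents, {\it J. Singul.} 23 (2021), 107--115.

\bibitem[D]{D} J.-P. Demailly, Regularization of closed positive currents and intersection theory, {\it J. Algebraic Geom.} 1 (1992), 361--409.

\bibitem[De]{De} Y. Deng, Degeneracy of entire curves into higher dimensional complex manifolds, arXiv:1603.02225.

\bibitem[Du]{Du} H. Dulac, Recherches sur les points singuliers des \'equations diff\'erentielles, {\it J. \'Ecole Polytech.} (2) 9 (1904), 1--125.

\bibitem[F]{F} H. Furstenberg, The unique ergodicity of the horocycle flow, {\it Lecture Notes in Math.} 318 (1973), 95--115.

\bibitem[G]{G} A. Guillot, Sur les \'equations d'Halphen et les actions de $\mathrm{SL}_2(\bc)$, {\it Publ. Math. IH\'ES} 105 (2007), 221--294.

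\bibitem[H]{H} G.-H. Halphen, Sur certains syst\`emes d'\'equations diff\'erentielles, {\it C. R. Acad. Sci. Paris} 92 (1881), 1404--1406.

\bibitem[MM]{MM} J.-F. Mattei, R. Moussu, Holonomie et int\'egrales premi\`eres, {\it Ann. Sci. \'Ecole Norm. Sup.} 13 (1980), 469--523.

\bibitem[M98]{M98} M. McQuillan, Diophantine approximations and foliations, {\it Publ. Math. IH\'ES} 87 (1998), 121--174.

\bibitem[M]{M} M. McQuillan, Two Ext groups and a residue, arXiv:1207.1155.

\bibitem[MP]{MP} M. McQuillan, D. Panazzolo, Almost \'etale resolution of foliations, {\it J. Differential Geom.} 95 (2013), 279--319.

\bibitem[PS]{PS} M. P\u aun, N. Sibony, Value distribution theory for parabolic Riemann surfaces, arXiv:1403.6596.

\bibitem[S]{S} A. Seidenberg, Reduction of singularities of the differential equation $A\,dy=B\,dx$, {\it Amer. J. Math.} 90 (1968), 248--269.

\bibitem[U]{U} T. Ueda, On the neighborhood of a compact complex curve with topologically trivial normal bundle, {\it J. Math. Kyoto Univ.} 22 (1983), 583--607.

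\end{thebibliography}

\end{document}
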